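\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\score}{\operatorname{score}}
\newcommand{\dfc}{\operatorname{def}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Preferences Single-Peaked on a Graph:\\
Approximation Thresholds for Multiwinner Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

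\begin{document}
\maketitle

\begin{abstract}
Single-peakedness on a line makes the Chamberlin--Courant rule and Proportional Approval Voting (PAV) easy to compute, but the Chamberlin--Courant rule is NP-hard already on trees. We ask what single-peakedness on a graph is worth if we accept a nearly optimal committee. We give a classification that covers every Thiele or OWA rule with non-increasing, non-constant weights, and every class of connected graphs closed under topological minors. Assuming $\mathrm{P}\ne\mathrm{NP}$, there are three cases. If the class has unbounded treewidth, the restriction is useless: the best approximation ratio is the same as for arbitrary preferences. If treewidth is bounded, this ratio can always be beaten. A polynomial-time approximation scheme exists if and only if treewidth is bounded and, in addition, either the maximum degree is bounded or the rule is a mixture of Chamberlin--Courant and Approval Voting. In particular, the Chamberlin--Courant rule has an approximation scheme on all trees, for every non-negative scoring function. PAV has one on trees of bounded degree, but is NP-hard to approximate within $0.953$ on stars. Our approximation schemes are local search procedures, and they do not need to know the underlying graph.
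\end{abstract}

\section{Introduction}

Many rules for electing a representative committee are defined by an optimization problem. Under the rule of \citet{CC83}, each voter contributes the score she gives to her favorite committee member. Under Proportional Approval Voting (PAV), a voter who approves $j$ members contributes $1+\frac12+\dots+\frac1j$. Both belong to a family that goes back to \citet{Thiele}, in which a voter's $j$-th best representative is counted with a weight $\lambda_j$. For ranked ballots these are the OWA rules of \citet{SFL16}. Unless all weights are equal, finding an optimal committee is NP-hard, and the literature offers two remedies.

The first remedy is approximation. For unrestricted preferences its limits are known: the best ratio achievable in polynomial time is $1-1/e$ for the Chamberlin--Courant rule \citep{NWF78,Feige98} and about $0.796$ for PAV \citep{DMMS20}. Both numbers are values of a single formula, the \emph{Poisson concavity ratio} of \citet{BFF21}.

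The second remedy is to assume that preferences are structured. If they are single-peaked on a line or on a circle, then all of these rules can be computed exactly \citep{BSU13,Peters18,PL20}. \citet{PYCE22} asked how far this extends to preferences that are single-peaked on a tree, a domain due to \citet{Demange82}. They solved the Chamberlin--Courant rule on trees with few leaves and, for Borda scores, on trees with few internal vertices. They also proved that the rule is NP-hard on trees in general, even on trees of maximum degree~$3$.

This hardness result concerns exact optimization only. It does not tell us whether an arbitrary tree helps to find a good committee, or whether anything survives on graphs that are richer than trees.

\paragraph{Our Contribution}
We determine on which graphs single-peakedness helps with approximation, and on which it removes the loss entirely. The answer depends on two parameters of the graph, its treewidth and its maximum degree. Table~\ref{tab:results} shows the answer for the two best-known rules, and Theorem~\ref{thm:main} states it in general.

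\begin{table}[t]
\centering
\begin{tabular}{llcc}
\toprule
Class of graphs & Example & Chamberlin--Courant & PAV\\
\midrule
bounded treewidth and degree & binary trees & PTAS & PTAS\\
bounded treewidth only & all trees & PTAS & in $(\alpha,\,0.953)$\\
unbounded treewidth & planar graphs & $1-1/e$ & $\alpha$\\
\bottomrule
\end{tabular}
\caption{Best approximation ratios achievable in polynomial time, unless $\mathrm P=\mathrm{NP}$. Here $\alpha\approx0.796$ is the best ratio for PAV on unrestricted profiles.}
\label{tab:results}
\end{table}

We first show that on graphs of bounded treewidth the Chamberlin--Courant rule has a polynomial-time approximation scheme (PTAS). The algorithm replaces a bounded number of committee members for as long as this improves the score. A committee of size $k$ that cannot be improved in this way is at least as good as \emph{every} committee of size $(1-\eps)k$. This guarantee has no multiplicative loss, so it also applies when we minimize misrepresentation.

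For rules such as PAV, bounded treewidth is not enough for a PTAS, and the obstacle is a vertex of high degree. We show that this is the only obstacle: if both treewidth and degree are bounded, local search gives a PTAS for every sequence of weights. If only treewidth is bounded, we can still beat the Poisson concavity ratio, by a margin that does not depend on the treewidth. If treewidth is unbounded, no improvement is possible, even on planar graphs of maximum degree~$3$.

Our algorithms use bounds on the treewidth and the degree, but never the graph itself. This matters because finding a suitable graph is hard in general \citep{GG13,EST20}. There is one quantity that we do not determine. In the middle case we show that the best ratio lies strictly between the unrestricted ratio and $1$, but we find its exact value only for stars.

\paragraph{Related Work}
Single-peakedness on arbitrary graphs is studied by \citet{EST20}, and tree-based domains of approval ballots by \citet{Yang19}. Exact algorithms for Thiele rules have recently been extended to voter-interval profiles and related domains \citep{MS26,ALSV26}; the latter paper also proves NP-hardness for a tree-based generalization. For the Chamberlin--Courant rule with (non-negative) Borda scores, a PTAS exists without any domain restriction \citep{SFS15}. That result relies on the shape of the Borda vector. Our algorithms allow arbitrary scoring functions, and our lower bounds use approval scores.

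The idea of analyzing local search by cutting the union of two solutions along small separators is due to \citet{MR10} and \citet{CH12}. It was applied to clustering by \citet{CKM19} and \citet{FRS19}, who also make use of $\eps k$ spare centers. The work closest to ours is that of \citet{CDRS18}, who obtain a PTAS for maximum coverage whenever every two solutions are linked by an `exchange graph' with small separators. Our way of balancing exchanges (Lemma~\ref{lem:balance}) is a variant of theirs. Their condition fails already on stars, as we explain in Section~\ref{sec:exchange}, and their theorem does not cover objectives such as PAV. Our exchanges differ in that they add candidates belonging to neither solution. For general weights we combine this with an argument over several scales.

The rounding step in Section~\ref{sec:beat} is that of \citet{DMMS20} and \citet{BFF21}. Our lower bounds start from the reduction developed by these authors and by \citet{Feige98}.

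\section{Preliminaries}\label{sec:prelim}

\paragraph{Committee Rules}
Let $C$ be a set of $m$ candidates. An \emph{instance} consists of a committee size $k\le m$ and a list of \emph{ballots} $A_1,\dots,A_n\subseteq C$ with rational weights $\omega_1,\dots,\omega_n\ge0$. A \emph{utility function} is a concave non-decreasing function $g:[0,\infty)\to[0,\infty)$ with $g(0)=0$. For $W\subseteq C$ we write
\[
\score_g(W)=\sum_{i=1}^n\omega_i\,g(|A_i\cap W|).
\]

A rule is given by a sequence $\lambda=(\lambda_1,\lambda_2,\dots)$ of rationals with $1=\lambda_1\ge\lambda_2\ge\dots\ge0$, where $\lambda_j$ is computable in time polynomial in $j$. Its utility function is $\phi(j)=\lambda_1+\dots+\lambda_j$, extended to real arguments by linear interpolation. The rule elects the committees of size $k$ that maximize $\score_\phi$, and $\OPT$ denotes the maximum. The sequences $(1,1,1,\dots)$, $(1,0,0,\dots)$ and $(1,\frac12,\frac13,\dots)$ give Approval Voting, the Chamberlin--Courant rule and PAV. Since Approval Voting is easy to compute, we always assume that $\lambda$ is not constant.

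This model includes ranked ballots. Suppose that a voter gives the score $s_r$ to the candidate she ranks in position $r$, where $s_1\ge\dots\ge s_m\ge s_{m+1}=0$. Let $S_r$ be the set of her top $r$ candidates. Under the OWA rule with weights $\lambda$, her utility from $W$ is the sum over $j$ of $\lambda_j$ times the score of her $j$-th best member of $W$. This sum equals
\[
\sum_{r=1}^m(s_r-s_{r+1})\,\phi(|S_r\cap W|).
\]
We can therefore replace her by the ballots $S_r$ with weights $s_r-s_{r+1}$. Different voters may use different scores.

\paragraph{Preferences that are Single-Peaked on a Graph}
Let $G$ be a connected graph with vertex set $C$. A set of candidates is \emph{connected} if it induces a connected subgraph of $G$. A ranking is \emph{single-peaked on $G$} if each of its sets $S_r$ is connected. For paths this is ordinary single-peakedness, and for trees it is Demange's notion \citep{PYCE22}. Accordingly, an instance is \emph{single-peaked on $G$} if all of its ballots are connected.

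Every non-empty connected set $A$ is the set of top $|A|$ candidates in some ranking that is single-peaked on $G$: list $A$ by a graph search, and then continue the search through the rest of $G$. Hence our lower bounds also hold for ranked ballots with scores in $\{0,1\}$.

\paragraph{Classes of Graphs}
A \emph{tree decomposition} of $G$ is a tree whose nodes carry subsets of $C$, called \emph{bags}. Every edge of $G$ must lie in a bag, and the nodes whose bags contain a given vertex must form a non-empty subtree. The \emph{treewidth} of $G$ is the least $w$ for which there is a decomposition with bags of size at most $w+1$. Trees have treewidth~$1$. We use the following standard fact \citep{Diestel}. Let $e$ be an edge of the decomposition, and let $S_e$ be the intersection of the bags at its ends. If $u$ and $v$ occur in bags on opposite sides of $e$, then every path from $u$ to $v$ in $G$ meets $S_e$.

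A class $\cG$ of connected graphs is \emph{closed} if it contains every connected topological minor of each of its members. (A graph is a topological minor of $G$ if some subdivision of it is a subgraph of $G$.) Trees, planar graphs, and graphs of treewidth at most $w$ form closed classes. So do their subclasses of maximum degree at most $\Delta$.

The \emph{wall} with parameters $N$ and $M$ has vertex set $[N]\times[2M]$. It has all edges between $(i,j)$ and $(i,j+1)$, and it has the edge between $(i,j)$ and $(i+1,j)$ whenever $i+j$ is even. Walls are planar and have maximum degree at most~$3$.

\paragraph{Approximation Thresholds}
The \emph{threshold} $\theta(\lambda,\cG)$ is the supremum of all $\rho$ such that some polynomial-time algorithm finds a committee of score at least $\rho\cdot\OPT$ whenever the instance is single-peaked on a graph in $\cG$. Let $\Poi(x)$ denote a Poisson random variable with mean $x$, and set
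\[
P_z(x)=\E\,\phi(z+\Poi(x)),\qquad
\alpha=\inf_{x\in\{1,2,\dots\}}\frac{P_0(x)}{\phi(x)},\qquad
\beta=\inf_{x\in\{1,2,\dots\}}\frac{P_1(x)}{\phi(1+x)}.
\]
The number $\alpha$ is the Poisson concavity ratio, and \citet{BFF21} give a polynomial-time $\alpha$-approximation for all instances. The number $\beta$ is the same ratio for voters who receive one representative for free.

We will repeatedly use two properties of a utility function $g$:
\begin{align}
&g(x)/x\text{ is non-increasing for }x>0,\label{eq:c1}\\
&\textstyle\sum_j\big(g(a+d_j)-g(a)\big)\ge g\big(a+\sum_jd_j\big)-g(a)\quad\text{for all }a,d_1,d_2,\ldots\ge0.\label{eq:c2}
\end{align}
Throughout, $\eps\in(0,\frac14]$ is rational. Giving up a few seats costs little.

\begin{lemma}\label{lem:shrink}
If $k\ge1/\eps$, there is a set $O\subseteq C$ with $|O|\le(1-\eps)k$ and $\score_\phi(O)\ge(1-2\eps)\OPT$.
\end{lemma}
\begin{proof}
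Let $O$ be a uniformly random subset of size $k'=\lfloor(1-\eps)k\rfloor\ge(1-2\eps)k$ of an optimal committee. If a ballot contains $a\ge1$ members of that committee, then $\phi(j)\ge j\phi(a)/a$ for all $j\le a$ by \eqref{eq:c1}. Its expected utility from $O$ is thus at least $(k'/k)\phi(a)$.
\end{proof}

\section{The Classification}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $\lambda$ be a non-constant sequence of weights, and let $\cG$ be a closed class of graphs. Assume that $\mathrm P\ne\mathrm{NP}$.
\begin{enumerate}
\item[(i)] If $\cG$ has bounded treewidth, and either $\cG$ has bounded degree or $\lambda_2=\lambda_3=\cdots$, then there is a PTAS, so $\theta(\lambda,\cG)=1$.
\item[(ii)] If $\cG$ has bounded treewidth and neither of these two conditions holds, then
\[
\alpha+\gamma\le\theta(\lambda,\cG)\le\beta<1,
\]
where $\gamma>0$ depends only on $\lambda$.
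\item[(iii)] If $\cG$ has unbounded treewidth, then $\theta(\lambda,\cG)=\alpha$.
\end{enumerate}
The algorithms are not given the underlying graph. The lower bounds hold even if it is part of the input.
\end{theorem}

\begin{proof}
Part (i) follows from Theorems~\ref{thm:cc} and~\ref{thm:degree}, and the first inequality in (ii) is Theorem~\ref{thm:beat}. A closed class of unbounded degree contains all stars, so the rest of (ii) follows from Theorem~\ref{thm:stars}.

Suppose that $\cG$ has unbounded treewidth. By the grid theorem of \citet{RS86}, every grid is a minor of a member of $\cG$, and hence so is every wall. A minor of maximum degree at most $3$ is also a topological minor \citep{Diestel}, so $\cG$ contains all walls. Part (iii) now follows from Theorem~\ref{thm:walls} and the algorithm of \citet{BFF21}.
\end{proof}

The assumption that $\cG$ is closed is used only to find stars and walls in it. The algorithms work on all graphs that obey the stated bounds.

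\section{Comparing Two Committees: Exchange Systems}\label{sec:exchange}

All our algorithms are based on the following notion.

\begin{definition}
A committee $W$ of size $k$ is \emph{$(t,\eta)$-locally optimal} for $g$ if $\score_g(W')\le(1+\eta)\score_g(W)$ for every committee $W'$ of size $k$ with $|W'\setminus W|\le t$.
\end{definition}

\begin{algorithm}[th]
\caption{Local search with utility function $g$, swap size $t$ and accuracy $\eps$}
\label{alg:ls}
\begin{algorithmic}
\State $\eta\gets\eps/(2k)$
\State $W\gets$ a committee of size $k$ that contains a candidate $c$ maximizing $\score_g(\{c\})$
\While{some $W'$ has $|W'|=k$, $|W'\setminus W|\le t$ and $\score_g(W')>(1+\eta)\score_g(W)$}
\State $W\gets W'$
\EndWhile
\State \Return $W$
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:ls} finds a $(t,\eps/(2k))$-locally optimal committee. By \eqref{eq:c2}, its initial committee has at least a $1/k$ fraction of the maximum score, so it performs $O(1+(k/\eps)\log k)$ swaps. Each swap is found among $m^{O(t)}$ committees, so the running time is polynomial for fixed $t$ and $\eps$. If $k\le t$, the output is within a factor $1+\eps$ of the maximum. We will always have $t\ge1/\eps$, so in the analysis we may assume that $k\ge1/\eps$.

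To compare a locally optimal committee $W$ with another committee $O$, we would like to cut $W\cup O$ into small parts and exchange $W$ for $O$ in one part at a time. This works well for a ballot that meets only one part. However, most ballots may meet several. Consider a star with center $z$ that has a ballot $\{z,c,c'\}$ for every two leaves $c$ and $c'$, and let $W$ and $O$ be disjoint sets of leaves. Every member of $W$ then shares a ballot with every member of $O$, so the exchange graph of \citet{CDRS18} is a complete bipartite graph. The remedy is to add $z$ in every exchange, although it belongs to neither committee. In general, we add the vertices near the boundary of the part.

\begin{definition}\label{def:system}
Let $W,O\subseteq C$ with $|W|=k$ and $|O|\le k$. A \emph{$(t,D)$-exchange system} for $W$ and $O$ consists of a partition of $W\cup O$ into non-empty \emph{parts} $V_1,\dots,V_p$ and of \emph{boundaries} $Y_1,\dots,Y_p\subseteq C$. For each $j$, writing
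\[
W_j=(W\setminus V_j)\cup(O\cap V_j)\cup Y_j,
\]
we require that
\begin{enumerate}
\item[(a)] $|W_j|\le k$, $|W_j\setminus W|\le t$ and $|V_j|\le t$, and
\item[(b)] every connected set $A$ that meets $V_j$ and another part satisfies $|A\cap Y_j|\ge\min\{D,|A|\}$.
\end{enumerate}
\end{definition}

We construct exchange systems in two steps. First we cut along a tree decomposition, and then we group the pieces so that no exchange makes the committee larger. The \emph{ball of radius $d$} around a vertex is the set of vertices at distance at most $d$ from it.

\begin{lemma}\label{lem:division}
Suppose that $G$ has treewidth at most $w$ and that each of its balls of radius $D-1$ has at most $b$ vertices. Let $\kappa=(w+1)b$, and let $r>\kappa$ be an integer. For every non-empty $U\subseteq C$ there are a partition of $U$ into non-empty sets $U_1,\dots,U_q$ and sets $Y_1,\dots,Y_q\subseteq C$ such that
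\begin{enumerate}
\item[(a)] $|U_j|+|Y_j|\le3r$ for each $j$,
\item[(b)] $\sum_j|Y_j|\le2\kappa|U|/(r-\kappa)$, and
\item[(c)] every connected set $A$ that meets both $U_j$ and $U\setminus U_j$ satisfies $|A\cap Y_j|\ge\min\{D,|A|\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a rooted tree decomposition of width at most $w$. For each $u\in U$, attach a new \emph{marked} leaf with bag $\{u\}$ to a node whose bag contains $u$. By duplicating bags, we can ensure that every node has at most two children.

We process the nodes from the leaves upwards, assigning loads and cutting edges. The \emph{load} of a node is $1$ if it is marked and $0$ otherwise, plus a contribution from each child. A child contributes $\kappa$ if the edge to it has been cut, and its own load otherwise. Whenever a node other than the root has load at least $r$, we cut the edge to its parent. Each child contributes at most $r-1$, so all loads are less than $2r$.

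The cuts split the decomposition into pieces. The load of the top node of a piece is the number of marked nodes in the piece plus $\kappa$ times the number of cut edges directly below the piece. If there are $N$ cut edges, then summing over all pieces gives $|U|+\kappa N\ge rN$. Hence $N\le|U|/(r-\kappa)$.

For a cut edge $e$, let $Y_e$ be the set of vertices at distance at most $D-1$ from $S_e$. Then $|Y_e|\le\kappa$. For each piece that contains a marked node, let $U_j$ consist of the vertices of $U$ whose marked leaves lie in it. Let $Y_j$ be the union of the sets $Y_e$ over the cut edges incident to the piece. At most one of these edges lies above the piece, so $|U_j|+|Y_j|\le2r+\kappa\le3r$. Each cut edge is incident to two pieces, which gives (b).

For (c), let $A$ contain $u\in U_j$ and $v\in U\setminus U_j$. The path between their marked leaves leaves the piece of $u$ through a cut edge $e$. Since $A$ is connected, it contains a vertex of $S_e$. Run a breadth-first search inside $A$ from this vertex. The first $\min\{D,|A|\}$ vertices visited lie in $Y_e\subseteq Y_j$.
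\end{proof}

\begin{lemma}\label{lem:balance}
Let $s\ge1$ be an integer. A list of integers from $[-s,s]$ with non-positive sum can be partitioned into groups that each have at most $2s$ entries and non-positive sum.
\end{lemma}
\begin{proof}
We use induction on the length of the list. Pick entries one at a time: a positive entry when the running sum is at most $0$, and a negative entry when it is positive. In the latter case a negative entry is available, because the total is non-positive. All running sums, including the initial $0$, lie in $\{-s+1,\dots,s\}$.

If a running sum repeats, consider the first repetition. The entries picked between the two occurrences form a group with sum $0$ and at most $2s$ entries. We remove this group and apply the inductive hypothesis. Otherwise the process stops after fewer than $2s$ steps, with a non-positive running sum and no positive entry left. The entries picked, if any, then form one group, and each remaining entry forms a group of its own.
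\end{proof}

For $\kappa=(w+1)b$ and $r=\kappa+\lceil4\kappa/\eps\rceil$, define
\[
\tau(w,b,\eps)=18r^2=O\big((w+1)^2b^2/\eps^2\big).
\]

\begin{proposition}\label{prop:system}
Let $G$, $w$, $D$ and $b$ be as in Lemma~\ref{lem:division}, and let $|W|=k$ and $|O|\le(1-\eps)k$. Then $W$ and $O$ have a $(\tau(w,b,\eps),D)$-exchange system whose boundaries have total size at most $\eps k$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:division} to $U=W\cup O$ with the value of $r$ above. Since $|U|\le2k$, we have $\sum_j|Y_j|\le\eps k$. The integers
\[
\delta_j=|O\cap U_j|+|Y_j|-|W\cap U_j|
\]
lie in $[-3r,3r]$, and their sum is at most $|O|+\eps k-k\le0$. Group them by Lemma~\ref{lem:balance}. For each group $J$, take $\bigcup_{j\in J}U_j$ as a part and $\bigcup_{j\in J}Y_j$ as its boundary.

The exchange for $J$ produces a set of size at most $k+\sum_{j\in J}\delta_j\le k$. The part and its boundary have at most $6r\cdot3r$ vertices together. This proves condition (a) of Definition~\ref{def:system}. A connected set that meets this part and another one meets both $U_j$ and $U\setminus U_j$ for some $j\in J$. Condition (b) thus follows from Lemma~\ref{lem:division}(c).
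\end{proof}

Now fix a $(t,D)$-exchange system and a utility function $g$. A ballot is \emph{crossing} if it meets at least two parts. For a connected ballot $A$ with $a=|A\cap W|$ and $o=|A\cap O|$, define its \emph{deficit} by
\[
\dfc_g(A)=g(o)-g(a)-\sum_{j=1}^p\big(g(|A\cap W_j|)-g(a)\big).
\]
The deficit is the amount by which the separate exchanges understate what the ballot would gain from replacing $W$ by $O$.

\begin{proposition}\label{prop:local}
If $W$ is $(t,\eta)$-locally optimal for $g$, then
\[
\score_g(O)\le(1+2k\eta)\score_g(W)+\sum_i\omega_i\dfc_g(A_i).
\]
\end{proposition}
\begin{proof}
Each $W_j$ can be filled up to size $k$ with members of $W$, which does not lower its score. Hence $\score_g(W_j)-\score_g(W)\le\eta\score_g(W)$. Sum this over the $p\le2k$ parts and use the definition of the deficit.
\end{proof}

It remains to bound the deficits. We write $g'$ for the right derivative of $g$.

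\begin{lemma}\label{lem:deficit}
Let $A$ be a connected ballot with $a=|A\cap W|$ and $o=|A\cap O|$.
\begin{enumerate}
\item[(a)] If $A$ is not crossing, or if $g(a)\le g(D)$, then $\dfc_g(A)\le0$.
\item[(b)] In all cases, $\dfc_g(A)\le\min\{g(a),g(o)\}$.
\item[(c)] If $a>t$, then $\dfc_g(A)\le(a+t)\big(g'(a-t)-g'(a+t)\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d_j=|A\cap O\cap V_j|-|A\cap W\cap V_j|$. Then $\sum_jd_j=o-a$ and $|d_j|\le t$, and the negative $d_j$ sum to at least $-a$. The sets $W\setminus V_j$ and $O\cap V_j$ are disjoint, so $|A\cap W_j|\ge a+d_j$. Write $\Gamma_j=g(|A\cap W_j|)-g(a)$. By \eqref{eq:c2},
\begin{equation}\label{eq:gains}
\sum_{j:\,d_j\ge0}\Gamma_j\ge\max\{g(o)-g(a),\,0\}.
\end{equation}

(a) If $A$ is not crossing, at most one $d_j$ is non-zero, and so $\sum_j\Gamma_j\ge g(o)-g(a)$. Suppose that $A$ is crossing and $g(a)\le g(D)$. If $d_j<0$, then $A$ meets $V_j$ and another part. Therefore $g(|A\cap W_j|)\ge\min\{g(D),g(|A|)\}\ge g(a)$, that is, $\Gamma_j\ge0$. The claim now follows from \eqref{eq:gains}.

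(b) If $d_j<0$, then $\Gamma_j\ge d_j\,g(a)/a$ by \eqref{eq:c1}. These terms sum to at least $-g(a)$. Together with \eqref{eq:gains}, this gives
\[
\dfc_g(A)\le g(o)-\max\{g(o)-g(a),0\}=\min\{g(a),g(o)\}.
\]

(c) Let $\sigma=g'(a+t)$ and $\zeta=g'(a-t)-\sigma\ge0$. All slopes of $g$ on $[a-t,a+t]$ lie between $\sigma$ and $\sigma+\zeta$. Thus $\Gamma_j\ge\sigma d_j$ if $d_j\ge0$, and $\Gamma_j\ge(\sigma+\zeta)d_j$ if $d_j<0$. Summing gives $\sum_j\Gamma_j\ge\sigma(o-a)-\zeta a$. By concavity,
\[
g(o)\le g(a+t)+\sigma(o-a-t)\le g(a)+\sigma(o-a)+\zeta t.
\]
Hence $\dfc_g(A)\le\zeta(a+t)$.
\end{proof}

\section{Chamberlin--Courant on Graphs of Bounded Treewidth}

Under the Chamberlin--Courant rule, one representative is all that a ballot needs. We can therefore take $D=1$. Balls of radius $0$ are single vertices, so the degrees of $G$ play no role.

\begin{theorem}\label{thm:cc}
Suppose that $\lambda_2=\lambda_3=\cdots$ and that the instance is single-peaked on a graph of treewidth at most $w$. Let $t=\tau(w,1,\eps)$. If $W$ is $(t,\eta)$-locally optimal for $\phi$, then
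\[
\score_\phi(O)\le(1+2k\eta)\score_\phi(W)\qquad\text{whenever }|O|\le(1-\eps)k.
\]
In particular, Algorithm~\ref{alg:ls} returns a committee of score at least $(1-3\eps)\OPT$.
\end{theorem}
\begin{proof}
Take the $(t,1)$-exchange system given by Proposition~\ref{prop:system}. We have
\[
\phi(x)=\lambda_2x+(1-\lambda_2)\min\{x,1\},
\]
and deficits are linear in the utility function. For $g(x)=\min\{x,1\}$, all deficits are non-positive by Lemma~\ref{lem:deficit}(a). For $g(x)=x$ the same holds because, in the notation of that proof, $\sum_j\Gamma_j\ge\sum_jd_j=o-a$. The first claim follows from Proposition~\ref{prop:local}. For the second, take $O$ from Lemma~\ref{lem:shrink} and note that $(1-2\eps)/(1+\eps)\ge1-3\eps$.
\end{proof}

The Chamberlin--Courant rule is often phrased in terms of costs: each voter incurs the misrepresentation of her best committee member, and we minimize the total. Multiplicative guarantees for scores do not carry over to costs, but the case $\eta=0$ of Theorem~\ref{thm:cc} does.

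\begin{corollary}\label{cor:seats}
Consider a profile of rankings that is single-peaked on a graph of treewidth at most $w$, with arbitrary costs that are non-decreasing along each ranking. Suppose that a committee of size $k$ cannot be improved by replacing at most $\tau(w,1,\eps)$ of its members. Then its total cost is at most that of every non-empty committee of size at most $(1-\eps)k$. For polynomially bounded integer costs, such as Borda costs, a committee of this kind can be found in polynomial time.
\end{corollary}
\begin{proof}
Define each voter's scores by subtracting her costs from her largest cost. The total score of a non-empty committee is then a constant minus its total cost, so Theorem~\ref{thm:cc} applies with $\eta=0$. For integer costs, each improving swap lowers the total cost by at least~$1$.
\end{proof}

\section{Arbitrary Weights on Graphs of Bounded Treewidth and Degree}

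Under a rule such as PAV, a crossing ballot may lose many representatives in one exchange, and a single boundary vertex does not make up for them. If degrees are bounded, we can afford thicker boundaries. By Lemma~\ref{lem:deficit}(a), these protect every ballot with at most $D$ representatives. A ballot with many more than $t$ representatives is barely affected by any one exchange. This leaves the ballots in between. We cannot close the gap, since $t$ grows with $D$, but we can move it to a range where the ballots carry little of the score.

For ballots with many representatives we will use Lemma~\ref{lem:deficit}(c), which requires that the slope of the utility function changes slowly. We therefore run the local search on a smoothed function,
\[
\psi(x)=\frac1\eps\int_{1-\eps}^1\phi(ux)\,du.
\]
This is a utility function, and its values at integers are rationals computable in polynomial time. By \eqref{eq:c1}, we have $(1-\eps)\phi\le\psi\le\phi$.

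\begin{lemma}\label{lem:smooth}
If $t\ge1$ and $a\ge9t/\eps^2$, then $(a+t)\big(\psi'(a-t)-\psi'(a+t)\big)\le\eps\,\psi(a)$.
\end{lemma}
\begin{proof}
Let $x=a-t$ and $y=a+t$, and write $h(v)=\phi(v)-\phi((1-\eps)v)$. Since $\phi'(ux)\ge\phi'(uy)$ and $u\le1$,
\[
\eps\big(\psi'(x)-\psi'(y)\big)
=\int_{1-\eps}^1u\big(\phi'(ux)-\phi'(uy)\big)\,du
\le\frac{h(x)}x-\frac{h(y)}y
=\frac{h(x)(y-x)}{xy}+\frac{h(x)-h(y)}y.
\]
We have $h(x)\le\phi(x)$. By monotonicity and \eqref{eq:c1},
\[
h(x)-h(y)\le\phi((1-\eps)y)-\phi((1-\eps)x)\le\phi(x)\,\frac{y-x}{x}.
\]
Thus $y(\psi'(x)-\psi'(y))\le2\phi(x)(y-x)/(\eps x)=4t\phi(x)/(\eps x)$. As $x\ge8t/\eps^2$, this is at most $\eps\phi(a)/2\le\eps\psi(a)$.
\end{proof}

\begin{theorem}\label{thm:degree}
For all $w$, $\Delta\ge2$ and $\eps$, there is a swap size $t$ with the following property. For every $\lambda$, and every instance that is single-peaked on a graph of treewidth at most $w$ and maximum degree at most $\Delta$, Algorithm~\ref{alg:ls} with utility function $\psi$ returns a committee $W$ with $\score_\phi(W)\ge(1-6\eps)\OPT$.
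\end{theorem}
\begin{proof}
Let $H=\lceil1/\eps\rceil$. Define increasing sequences of scales by
\[
D_0=1,\qquad t_h=\tau(w,\Delta^{D_h},\eps),\qquad D_{h+1}=\lceil9t_h/\eps^2\rceil,
\]
and set $t=t_{H-1}$. Let $W$ be the output of the algorithm, and write $a_i=|A_i\cap W|$. The intervals $(D_h,D_{h+1}]$ for $h=0,\dots,H-1$ are disjoint. Hence, for one such $h$,
\begin{equation}\label{eq:gap}
\sum_{i:\,D_h<a_i\le D_{h+1}}\omega_i\,\psi(a_i)\le\eps\score_\psi(W).
\end{equation}

Take $O$ from Lemma~\ref{lem:shrink}. Balls of radius $D_h-1$ have at most $\Delta^{D_h}$ vertices, so Proposition~\ref{prop:system} provides a $(t_h,D_h)$-exchange system for $W$ and $O$. We bound the deficits with respect to $\psi$ in three cases.
\begin{itemize}
\item If $a_i\le D_h$, the deficit is non-positive by Lemma~\ref{lem:deficit}(a).
\item If $D_h<a_i\le D_{h+1}$, it is at most $\psi(a_i)$ by Lemma~\ref{lem:deficit}(b).
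\item If $a_i>D_{h+1}$, it is at most $\eps\psi(a_i)$ by Lemma~\ref{lem:deficit}(c) and Lemma~\ref{lem:smooth}.
\end{itemize}
By \eqref{eq:gap}, the weighted sum of the deficits is at most $2\eps\score_\psi(W)$. Since $t_h\le t$, the committee $W$ is $(t_h,\eps/(2k))$-locally optimal. Proposition~\ref{prop:local} then gives $\score_\psi(O)\le(1+3\eps)\score_\psi(W)$. Therefore
\[
\score_\phi(W)\ge\score_\psi(W)\ge\frac{(1-\eps)(1-2\eps)}{1+3\eps}\,\OPT\ge(1-6\eps)\OPT.\qedhere
\]
\end{proof}

The swap size in this proof is a tower of exponentials of height $O(1/\eps)$. If $\lambda_j=0$ for all $j>\ell$, then neither smoothing nor scales are needed: for $D=\ell$ and $g=\phi$, Lemma~\ref{lem:deficit}(a) covers every ballot, so $t=\tau(w,\Delta^\ell,\eps)$ suffices. For rankings that are single-peaked on a tree, the smallest valid $\Delta$ can be computed with the algorithm of \citet{PYCE22} for minimizing the maximum degree.

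\section{Arbitrary Weights on Graphs of Bounded Treewidth}\label{sec:beat}

We now drop the bound on the degree and show that we can still beat the ratio $\alpha$. If the crossing ballots carry little of the optimal score, local search does well. Otherwise, a small set of boundary vertices meets many ballots. Electing a small set with this property in advance gives these ballots a guaranteed representative, which makes randomized rounding less costly for them. The next lemma quantifies the saving.

\begin{lemma}\label{lem:poisson}
We have $\alpha<1$, and there are $\gamma_0>0$ and $n_0\ge1$, depending only on $\lambda$, with the following property. For all integers $z,x\ge0$,
\[
P_z(x)\ge\alpha\,\phi(z+x),\qquad\text{and}\qquad
P_z(x)\ge(\alpha+\gamma_0)\,\phi(z+x)\ \text{ if }z\ge1\text{ or }z+x\ge n_0.
\]
\end{lemma}
\begin{proof}
Let $v=z+x$; we may assume that $v\ge1$. By Jensen's inequality, replacing a summand $\Poi(y)$ by the constant $y$ cannot lower the expectation of $\phi$. Hence $P_z(x)\ge P_0(v)\ge\alpha\phi(v)$, and $P_z(x)\ge P_1(v-1)$ if $z\ge1$.

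Since $\lambda$ is not constant, $\phi(j)\le j$ holds for all integers $j$ and is strict for some. So $\E\,\phi(\Poi(1))<1=\phi(1)$, which gives $\alpha<1$. It also gives $P_1(v-1)>P_0(v)$: write $\Poi(v)=\Poi(v-1)+\Poi(1)$, and note that Jensen's inequality is strict when the first summand is $0$.

Finally, \eqref{eq:c1} and monotonicity give $\phi(j)\ge\phi(v)(1-|j-v|/v)$ for all $j\ge0$. As $\E|\Poi(v)-v|\le\sqrt v$, we get $P_0(v)\ge(1-1/\sqrt v)\phi(v)$. Choose $n_0$ with $1-1/\sqrt{n_0}\ge(1+\alpha)/2$. Let $\gamma_0$ be the minimum of $(1-\alpha)/2$ and the finitely many positive numbers $P_1(v-1)/\phi(v)-\alpha$ with $1\le v<n_0$.
\end{proof}

The following lemma is the rounding procedure of \citet{BFF21}, applied after some candidates have been fixed.

\begin{lemma}\label{lem:round}
Given $Z\subseteq C$ with $|Z|\le k$, we can find in polynomial time a committee $W\supseteq Z$ of size $k$ such that every $O\subseteq C$ with $|O|\le k-|Z|$ satisfies
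\[
\score_\phi(W)\ge(1-\eps)\sum_i\omega_i\,P_{z_i}\big(|(A_i\cap O)\setminus Z|\big),
\qquad\text{where }z_i=|A_i\cap Z|.
\]
\end{lemma}
\begin{proof}
Each $P_z$ is non-decreasing. It is also concave, since $P_z''(x)=\E[\lambda_{z+N+2}-\lambda_{z+N+1}]\le0$ for $N=\Poi(x)$. For $j=0,\dots,m$, compute a rational between $(1-\eps)P_z(j)$ and $P_z(j)$, and let $Q_z$ be the upper concave envelope of these values. Then $Q_z\le P_z$ on $[0,m]$. By linear programming, find a vector $y\in[0,1]^{C\setminus Z}$ with $\sum_cy_c=k-|Z|$ that maximizes
\[
\sum_i\omega_i\,Q_{z_i}\Big(\sum_{c\in A_i\setminus Z}y_c\Big).
\]
The indicator vector of $O\setminus Z$, filled up to the right size, is feasible. So the maximum is at least the right-hand side of the claim.

Add each $c\notin Z$ to $Z$ independently with probability $y_c$. A concave function $f$ on the non-negative integers satisfies $f(j)\le f(0)+j(f(1)-f(0))$. Thus replacing a Bernoulli summand by a Poisson summand with the same mean cannot raise the expectation of $\phi$. It follows that ballot $A_i$ has expected utility at least $P_{z_i}(\sum_{c\in A_i\setminus Z}y_c)$, so the expected score is at least the value of the linear program.

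The function $\score_\phi$ is submodular, and its expectation under independent sampling can be computed by dynamic programming. Under these conditions, pipage rounding \citep{AS04,CCPV11} turns $y$ in polynomial time into a set of exactly $k-|Z|$ candidates whose union with $Z$ has at least the expected score.
\end{proof}

\begin{algorithm}[th]
\caption{Beat the ratio $\alpha$ on graphs of treewidth at most $w$}
\label{alg:beat}
\begin{algorithmic}
\State $W'\gets$ the output of Algorithm~\ref{alg:ls} with $g=\phi$ and $t=\tau(w,1,\eps)$
\State $Z\gets\lfloor\eps k\rfloor$ candidates, chosen greedily to maximize the weight of the ballots they meet
\State $W''\gets$ the committee that Lemma~\ref{lem:round} provides for $Z$
\State \Return whichever of $W'$ and $W''$ has the higher score
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:beat}
For every non-constant $\lambda$ there are $\gamma,\eps>0$ with the following property. For every $w$, Algorithm~\ref{alg:beat} is a polynomial-time $(\alpha+\gamma)$-approximation on instances that are single-peaked on a graph of treewidth at most $w$.
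\end{theorem}
\begin{proof}
Take $O$ from Lemma~\ref{lem:shrink}. Write $S=\score_\phi(O)$ and $o_i=|A_i\cap O|$. Fix a $(t,1)$-exchange system for $W'$ and $O$ as in Proposition~\ref{prop:system}, and let $Y$ be the union of its boundaries. Then $|Y|\le\lfloor\eps k\rfloor$, and every crossing ballot meets $Y$. Let $qS$, with $q\in[0,1]$, be the contribution of the crossing ballots to $S$.

By Lemma~\ref{lem:deficit}(a) and (b), the weighted sum of the deficits is at most $qS$. Proposition~\ref{prop:local} gives
\begin{equation}\label{eq:first}
\score_\phi(W')\ge(1-\eps)(1-q)S.
\end{equation}

To analyze $W''$, let $v_i=|A_i\cap(O\cup Z)|\ge o_i$. Let $I$ be the set of indices $i$ such that $A_i$ meets $Z$ or $v_i\ge n_0$, and put $F=\sum_{i\in I}\omega_i\phi(v_i)$. Since $|O|+|Z|\le k$, Lemmas~\ref{lem:poisson} and~\ref{lem:round} give
\[
\score_\phi(W'')\ge(1-\eps)(\alpha S+\gamma_0F).
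\]
We now compare $F$ with $qS$. The crossing ballots with $o_i\ge n_0$ contribute at most $F$ to $qS$. Every other crossing ballot has $\phi(o_i)\le n_0$ and meets $Y$. The greedy algorithm achieves at least a $1-1/e>1/2$ fraction of the maximum coverage \citep{NWF78}. So the ballots that meet $Y$ weigh at most twice as much as those that meet $Z$, and the latter weigh at most $F$. Hence $qS\le(2n_0+1)F$. With $\gamma_1=\gamma_0/(2n_0+1)$, we obtain
\begin{equation}\label{eq:second}
\score_\phi(W'')\ge(1-\eps)(\alpha+\gamma_1q)S.
\end{equation}

Set $\gamma=\gamma_1(1-\alpha)/(2+2\gamma_1)$. Then $\max\{1-q,\alpha+\gamma_1q\}\ge\alpha+2\gamma$ for every $q$. By \eqref{eq:first} and \eqref{eq:second}, the output has score at least $(1-\eps)(1-2\eps)(\alpha+2\gamma)\OPT$. As $\alpha+2\gamma\le1$, any $\eps\le\gamma/3$ makes this at least $(\alpha+\gamma)\OPT$.
\end{proof}

\section{Hardness of Approximation on Walls and Stars}

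Both of our lower bounds start from the gap problem below. It is the problem used by \citet{BFF21}, in a form that allows a candidate to be elected several times and allows $g(0)>0$. Since we need both features, we give a proof in the appendix.

\begin{lemma}\label{lem:gap}
Let $g$ be a non-negative, non-decreasing, concave function on the non-negative integers with $g(1)-g(0)\le1$. Fix an integer $x\ge1$ and $\eps>0$. Given an instance with unit weights, it is \textup{NP}-hard to distinguish between the following cases.
\begin{description}
\item[Yes:] Some set of $k$ candidates meets every ballot in exactly $x$ members.
\item[No:] For every multiset of at most $k$ candidates, the average over all ballots of $g(j)$ is at most $\E\,g(\Poi(x))+\eps$. Here $j$ is the number of elements of the multiset that lie in the ballot, counted with multiplicity.
\end{description}
\end{lemma}

A wall has room for an arbitrary instance. Each candidate becomes a column, and each ballot receives a private row that connects its columns.

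\begin{theorem}\label{thm:walls}
For every non-constant $\lambda$ and every $\rho>\alpha$, it is \textup{NP}-hard to approximate $\OPT$ within a factor $\rho$ on instances that are single-peaked on a wall.
\end{theorem}
\begin{proof}
Choose $\eps$ with $\alpha+3\eps<\rho$, and an integer $x\ge1$ with $P_0(x)\le(\alpha+\eps)\phi(x)$. Take an instance from Lemma~\ref{lem:gap} for $g=\phi$, with candidate set $[M]$ and ballots $A_1,\dots,A_N$. By copying all ballots equally often, we may assume that $N\ge k/\eps$.

In the wall on $[N]\times[2M]$, let $R_i=\{i\}\times[2M]$ and $K_c=[N]\times\{2c-1,2c\}$. The rows $R_i$ are connected and partition the wall. The same holds for the columns $K_c$, and every row meets every column. The new candidates are the vertices of the wall, the committee size remains $k$, and the new ballots are
\[
A_i'=R_i\cup\bigcup_{c\in A_i}K_c\qquad(i=1,\dots,N).
\]
Each of these is connected.

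In the Yes case, elect one vertex from the column of each of the $k$ chosen candidates. Every ballot then has at least $x$ representatives, so $\OPT\ge N\phi(x)$.

In the No case, let $W$ be any committee of size $k$. Mapping each member to its column gives a multiset of $k$ original candidates. The number $|A_i'\cap W|$ exceeds the number of elements of this multiset in $A_i$ by at most $|R_i\cap W|$. These excesses sum to at most $k\le\eps N$, and the increments of $\phi$ are at most $1$. Since $\phi(x)\ge1$, we get
\[
\OPT\le N\big(P_0(x)+2\eps\big)\le(\alpha+3\eps)N\phi(x)<\rho N\phi(x).\qedhere
\]
\end{proof}

A star also has room for an arbitrary instance, provided that we add the center to every ballot. The only effect is that each ballot gets one representative for free.

\begin{theorem}\label{thm:stars}
Suppose that $\lambda_2,\lambda_3,\dots$ are not all equal. Then $\beta<1$, and for every $\rho>\beta$ it is \textup{NP}-hard to approximate $\OPT$ within a factor $\rho$ on instances that are single-peaked on a star. For every $\rho<\beta$, this can be done in polynomial time.
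\end{theorem}
\begin{proof}
The function $g(j)=\phi(1+j)$ is concave and not affine, so $P_1(1)<\phi(2)$. Hence $\beta<1$.

For hardness, choose $\eps$ with $\beta+2\eps<\rho$, and an integer $x\ge1$ with $P_1(x)\le(\beta+\eps)\phi(1+x)$. Take an instance with $N$ ballots from Lemma~\ref{lem:gap} for this $g$. Make its candidates the leaves of a star with a new center $z$, add $z$ to every ballot, and raise the committee size to $k+1$. In the Yes case, $\OPT\ge N\phi(1+x)$. Replacing any committee member by $z$ does not hurt any ballot, so some optimal committee contains $z$. In the No case we therefore have $\OPT\le N(P_1(x)+\eps)<\rho N\phi(1+x)$.

For the algorithm, use exhaustive search if $k<1/\eps$. Otherwise guess the center $z$, and run the procedure of Lemma~\ref{lem:round} with $Z=\{z\}$, with one change. A non-empty ballot that does not contain $z$ is a single leaf $\{c\}$. Its expected utility under independent sampling is exactly $y_c$, so we use this linear term for it in the linear program. Every other non-empty ballot has $z_i=1$, and $P_1(j)\ge\beta\phi(1+j)$ for all integers $j\ge0$. Comparing with the set $O$ from Lemma~\ref{lem:shrink}, which has size at most $k-1$, gives a score of at least $(1-\eps)(1-2\eps)\beta\cdot\OPT$.
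\end{proof}

For PAV we have $P_0(1)=0.7965\ldots$ and $P_1(1)=P_0(1)+1-1/e$. Thus $\beta\le\frac23P_1(1)<0.953$, which is the bound in Table~\ref{tab:results}.

\section{Conclusions}

Exact winner determination is hard on trees, but the structure of a tree remains useful once we allow a small loss. For every rule in our family and every closed class of graphs, single-peakedness improves the approximation threshold exactly when treewidth is bounded. For the Chamberlin--Courant rule it then removes the loss entirely. For PAV it does so exactly when the degree is bounded as well. The approximation schemes work directly on the ballots, so they can be run without first solving a recognition problem.

Two questions remain open. The first is the exact threshold in case (ii) of Theorem~\ref{thm:main}, for instance for PAV on arbitrary trees. We know that it equals $\beta$ on stars, and we do not know whether other trees are harder. The second concerns running time. Our swap size is quadratic in $(w+1)/\eps$ for the Chamberlin--Courant rule, but it is a tower of exponentials for PAV. It would be interesting to learn whether this growth is necessary, either for local search or for all algorithms.

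\appendix

\section{Proof of Lemma~\ref{lem:gap}}

The construction follows \citet{Feige98}, \citet{DMMS20} and \citet{BFF21}. We reduce from the following form of \textsc{Label Cover}. An instance consists of a regular $h$-uniform hypergraph $(V,E)$ and a map $\pi_{e,v}:[L]\to[R]$ for each edge $e$ and each $v\in e$. A labeling $\sigma:V\to[L]$ \emph{strongly satisfies} $e$ if the $h$ values $\pi_{e,v}(\sigma(v))$ with $v\in e$ are all equal. It \emph{weakly satisfies} $e$ if two of them are equal. For every $h\ge2$ and $\delta>0$ there is a constant $R$ for which the following is NP-hard \citep[Section~3]{BFF21}: distinguish instances in which some labeling strongly satisfies all edges from instances in which no labeling weakly satisfies more than a $\delta$ fraction of the edges.

We will choose $h>x$ and $\delta$ at the end of the proof. Let $p=x/h$, and extend $g$ to real arguments by linear interpolation.

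The candidate set is $V\times[L]$, and $k=|V|$. There is a ballot for each edge $e=(v_1,\dots,v_h)$ and each function $y$ from $[R]$ to the $x$-element subsets of $[h]$. It consists of the candidates
\[
(v_j,\ell)\quad\text{with}\quad j\in y\big(\pi_{e,v_j}(\ell)\big).
\]
The number of functions $y$ is a constant, so the reduction takes polynomial time.

Suppose that $\sigma$ strongly satisfies all edges. Then the $k$ candidates $(v,\sigma(v))$ meet every ballot in exactly $x$ members, which is the Yes case.

Now suppose that no labeling weakly satisfies more than a $\delta$ fraction of the edges. Let $W$ be a multiset of candidates; since $g$ is non-decreasing, we may assume that it has exactly $k$ elements. Let $M_e$ be the number of elements of $W$ whose vertex lies in $e$. By regularity, the average of $M_e$ over all edges is $h$. For fixed $e$ and uniformly random $y$, each of these $M_e$ elements lies in the ballot $(e,y)$ with probability $p$. So a ballot contains $x$ elements of $W$ on average. Subtracting a linear function from $g$ therefore changes both sides of the desired inequality by the same amount. Hence we may assume that the increments of $g$ tend to $0$, so that $g(s)/s\to0$ as $s\to\infty$.

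Say that $e$ \emph{clashes} if $W$ contains elements $(v,\ell)$ and $(v',\ell')$ with distinct $v,v'\in e$ and $\pi_{e,v}(\ell)=\pi_{e,v'}(\ell')$. We bound the contributions of three kinds of edges to the average utility, using a parameter $\Lambda\ge1$.

\smallskip
\noindent\emph{Edges that do not clash.}
Group the $M_e$ elements by their projected labels in $[R]$. All elements of a group belong to the same vertex, so they lie in the ballot together, with probability $p$. Different groups do so independently. For a group of size $d$ and any $s\ge0$, concavity gives
\[
(1-p)g(s)+p\,g(s+d)\le\E\,g(s+\Bin(d,p)).
\]
Applying this to one group at a time, we see that the ballots of $e$ have average utility at most $B(M_e)$, where $B(M)=\E\,g(\Bin(M,p))$. The function $B$ is non-negative. It is also concave, since its second differences are $p^2$ times an expected second difference of $g$. By Jensen's inequality, these edges contribute at most $B(h)$.

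\smallskip
\noindent\emph{Clashing edges with $M_e>\Lambda$.}
By Jensen's inequality, the ballots of any edge have average utility at most $g(pM_e)$. As $g(s)/s$ is non-increasing, for $M_e>\Lambda$ this is at most $M_e\,g(p\Lambda)/\Lambda$. These edges contribute at most $h\,g(p\Lambda)/\Lambda$.

\smallskip
\noindent\emph{Clashing edges with $M_e\le\Lambda$.}
Label each vertex independently with the label of a uniformly random element of $W$ at that vertex, or arbitrarily if there is none. Each edge of the present kind is weakly satisfied with probability at least $1/\Lambda^2$. So these edges form at most a $\delta\Lambda^2$ fraction of $E$, and they contribute at most $\delta\Lambda^2g(p\Lambda)$.

\smallskip
A Bernoulli and a Poisson variable with mean $p$ can be coupled so that their expected distance is $2(e^{-p}-1+p)\le p^2$. The increments of $g$ are at most $1$, so $B(h)\le\E\,g(\Poi(x))+x^2/h$. In total, the average utility is at most
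\[
\E\,g(\Poi(x))+\frac{x^2}{h}+\frac{h\,g(p\Lambda)}{\Lambda}+\delta\Lambda^2g(p\Lambda).
\]
Choose first $h$, then $\Lambda$, and then $\delta$, so that each of the last three terms is at most $\eps/3$. These choices depend only on $g$, $x$ and $\eps$. This gives the No case. \qed

\end{document}
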